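\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\B}{\mathcal B}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{\Large\bf A Short Proof of the Norm Formula for the\\
Hilbert Matrix Operator on the $\alpha$-Bloch Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

\begin{center}
\begin{minipage}{14cm}\small
\noindent{\bf Abstract}\quad
Cui, Lin, Lu and Ye found the norm and the extremal functions of the
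Hilbert matrix operator $\HH$ on $\B^\alpha$, $1<\alpha<2$, and showed
that their closed formula for the norm holds exactly when
$\alpha\leq3/2$. We give a short proof of the whole theorem. Both ranges
of $\alpha$ are read off from one identity, and the threshold comes from
comparing $p^{2\alpha-2}+(1-p)^{2\alpha-2}$ with $1$ for $0<p<1$. We
also shorten the proofs of their norm formulas for
$\HH:\B^\alpha\to\B^\alpha_{\log}$ and
$\HH:H^\infty_\alpha\to\B^{\alpha+1}$.
\end{minipage}
\end{center}

\section{Introduction}

Write $\D$ for the open unit disk and $\T$ for its boundary. On analytic
functions in $\D$ that are integrable over $(0,1)$, the Hilbert matrix
$\bigl(1/(n+k+1)\bigr)_{n,k\geq0}$ induces the operator
\[
 \HH f(z)=\int_0^1\frac{f(t)}{1-tz}\dd t,\qquad z\in\D.
\]

Diamantopoulos and Siskakis \cite{DS} estimated $\HH$ on the Hardy
spaces by writing it as an average of weighted composition operators.
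Its exact norms on the Hardy and Bergman spaces are due to Dostani\'c,
Jevti\'c and Vukoti\'c \cite{DJV} and to Bo\v zin and Karapetrovi\'c
\cite{BK}. For the Korenblum spaces, see Lindstr\"om, Miihkinen and
Wikman \cite{LMW} and Dai \cite{Dai}.

The work nearest to ours concerns Bloch-type spaces. Hu and Ye \cite{HY}
showed that $\HH$ is bounded on $\B^\alpha$ precisely for $1<\alpha<2$
and bounded its norm from both sides. Ye and Zheng \cite{YZ} gave
two-sided bounds for the target $\B^\alpha_{\log}$. Cui, Lin, Lu and Ye
\cite{CLLY} then found the exact norms. More recently, Feng and Ye
\cite{FY} extended the estimates of \cite{HY} to a generalized Hilbert
operator.

To state the main theorem of \cite{CLLY}, let
$F_\alpha(z)=\int_0^z(1-\zeta^2)^{-\alpha}\dd\zeta$, with the principal
branch, and let $P_\alpha$ be the restriction of $F_\alpha$ to $[0,1)$.
For $1\leq\alpha<2$ and $0\leq r<1$, put
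\[
 C_\alpha=\int_0^1(1-t)(1-t^2)^{-\alpha}\dd t,
 \qquad
 D_\alpha(r)=(1-r^2)^\alpha\int_0^1\frac{tP_\alpha(t)}{(1-rt)^2}\dd t.
\]
The norms are specified in Section~\ref{sec:prelim}.

\begin{theorem}[{\cite[Theorem~1.1]{CLLY}}]\label{thm:main}
For $1<\alpha<2$,
\begin{equation}\label{eq:norm}
 \norm{\HH}_{\B^\alpha\to\B^\alpha}
 =C_\alpha+\sup_{0\leq r<1}D_\alpha(r),
\end{equation}
and a unit vector attains this norm if and only if it equals
$\lambda F_\alpha$ with $\lambda\in\T$. With the convention
$1/\Gamma(0)=0$,
\begin{equation}\label{eq:C-gamma}
 C_\alpha=\frac1{2(\alpha-1)}
 +\frac{\sqrt\pi\,\Gamma(1-\alpha)}{2\Gamma(3/2-\alpha)}.
\end{equation}
The value $D_\alpha(1)=\pi/\sin(\pi(\alpha-1))$ makes $D_\alpha$
continuous on $[0,1]$, and the following hold.
\begin{enumerate}
\item[\rm(i)] If $1<\alpha\leq3/2$, the norm is
$C_\alpha+\pi/\sin(\pi(\alpha-1))$. At $\alpha=3/2$ this equals $1+\pi$.
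\item[\rm(ii)] If $3/2<\alpha<2$, the supremum in \eqref{eq:norm} is
strictly larger than $D_\alpha(1)$ and is attained in $(0,1)$.
\end{enumerate}
\end{theorem}

The only earlier proof that we know is the one in \cite{CLLY}. It first
reduces the problem to the function $F_\alpha$ by positivity of the
kernel. We keep this step, including its treatment of equality, in
condensed form. Most of the work lies in the second step, the analysis
of $D_\alpha$. There the authors subtract a multiple of
$(1-t^2)^{1-\alpha}$ from $P_\alpha$ and split $D_\alpha$ into three
integrals, which are estimated separately. The principal integral needs
different majorants on the two sides of $3/2$, and for (ii) also an
integrable bound for the $r$-derivative of its integrand
\cite[Lemma~3.3 and Propositions~3.5 and~3.7]{CLLY}.

We borrow their idea of removing the singular part of $P_\alpha$, but we
subtract a multiple of $((1+t)/(1-t))^{\alpha-1}$, and we do so on the
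whole diameter $(-1,1)$. The principal integral can then be evaluated
exactly for every $r$, and we obtain
\begin{equation}\label{eq:key}
 D_\alpha(r)
 =\frac{\pi}{\sin\pi\beta}\Bigl(\frac{1+r}2\Bigr)^{2\beta}
 +(1-r^2)^\beta\int_{-1}^1 g\Bigl(\frac{r+u}{1+ru}\Bigr)\dd u,
 \qquad \beta=\alpha-1.
\end{equation}
Here $g$ is bounded and does not depend on $r$. It satisfies $g\leq0$ if
$\alpha\leq3/2$ and $g(1^-)>0$ if $\alpha>3/2$. This gives the boundary
value, (i) and (ii) together, and none of the estimates just listed is
needed.

As a supplement, we reprove the other two results of \cite{CLLY} that
have Bloch-type targets. For the first, a convexity estimate replaces
the induction on Taylor coefficients in \cite[Lemma~4.2]{CLLY}.

\begin{theorem}[{\cite[Theorem~1.2]{CLLY}}]\label{thm:log}
The norm of $\HH:\B^\alpha\to\B^\alpha_{\log}$ is $3/2$ for
$1<\alpha\leq4/3$, and
\[
 C_\alpha+\frac{\sqrt\pi\,\Gamma(2-\alpha)}{4\Gamma(5/2-\alpha)}
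 \qquad\text{for }4/3\leq\alpha<2.
\]
The unit vectors attaining it are $\lambda(a+(1-a)F_\alpha)$ with
$\lambda\in\T$, where $a=1$ if $\alpha<4/3$, $a\in[0,1]$ is arbitrary if
$\alpha=4/3$, and $a=0$ if $\alpha>4/3$.
\end{theorem}

For the second, the inequality $4t\leq(1+t)^2$ replaces the monotonicity
argument in \cite[Lemma~6.2]{CLLY}. The range $\alpha\leq2/3$ goes back
to \cite{HY}.

\begin{theorem}[{\cite[Theorem~1.4]{CLLY}}]\label{thm:KB}
For $0<\alpha<1$,
\[
 \norm{\HH}_{H^\infty_\alpha\to\B^{\alpha+1}}
 =\frac{\sqrt\pi\,\Gamma(1-\alpha)}{2\Gamma(3/2-\alpha)}
 +\frac{2\pi\alpha}{\sin\pi\alpha},
\]
and the norm is attained at the unit vector
$k_\alpha(z)=(1-z^2)^{-\alpha}$.
\end{theorem}

We do not revisit the remaining theorem of \cite{CLLY}, on $H^1$, whose
proof is already short.

Section~\ref{sec:prelim} fixes the notation and records a change of
variable. Theorem~\ref{thm:main} is proved in Section~\ref{sec:bloch}.
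Sections~\ref{sec:log} and~\ref{sec:KB}, which are not needed for it,
prove Theorems~\ref{thm:log} and~\ref{thm:KB}. No result from the papers
cited above is assumed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Bloch-type and Korenblum spaces}

For a positive function $v$ on $[0,1)$ and $f$ analytic in $\D$, let
\[
 \norm f_v=\abs{f(0)}+\sup_{z\in\D}v(\abs z)\abs{f'(z)}.
\]
The choice $v(r)=(1-r^2)^\alpha$ gives the norm of $\B^\alpha$. The
choice $v(r)=(1-r^2)^\alpha/L(r)$, where $L(r)=1-2\log(1-r)$, gives that
of $\B^\alpha_{\log}$. The Korenblum space $H^\infty_\alpha$ has the
norm $\sup_{z\in\D}(1-\abs z^2)^\alpha\abs{f(z)}$. Since
$\abs{1-z^2}\geq1-\abs z^2$, with equality for real $z$, we have
$\norm{F_\alpha}_{\B^\alpha}=\norm{k_\alpha}_{H^\infty_\alpha}=1$.

\subsection{A change of variable and two Beta integrals}

If $h$ is integrable on $(0,1)$, then $\HH h$ is analytic in $\D$ and
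$(\HH h)'(z)=\int_0^1th(t)(1-tz)^{-2}\dd t$. Put
$\widetilde h(t)=th(t)$ on $[0,1)$ and $\widetilde h=0$ on $(-1,0)$. For
$0\leq r<1$, the map
\[
 t=\varphi_r(u)=\frac{r+u}{1+ru}
\]
is an increasing bijection of $(-1,1)$, and
$\mathrm du=(1-r^2)(1-rt)^{-2}\dd t$. Hence
\begin{equation}\label{eq:mobius}
 (1-r^2)(\HH h)'(r)=\int_{-1}^1\widetilde h(\varphi_r(u))\dd u.
\end{equation}
Up to an affine change of $u$, this is the substitution of \cite{DS},
which is also used in \cite{HY,CLLY}. Note that $\varphi_r(u)\to1$ as
$r\to1^-$ for each $u\in(-1,1)$.

For $0<\beta<1$, our comparison function is
\[
 W_\beta(t)=\frac{4^{-\beta}}{2\beta}\Bigl(\frac{1+t}{1-t}\Bigr)^\beta,
 \qquad -1\leq t<1.
\]
It plays the part of the power weight in the classical proof of
Hilbert's inequality \cite[Chapter~IX]{HLP}. It satisfies
\begin{equation}\label{eq:W}
 W_\beta(\varphi_r(u))=\Bigl(\frac{1+r}{1-r}\Bigr)^\beta W_\beta(u),
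 \qquad
 \int_{-1}^1W_\beta(u)\dd u=\frac{4^{-\beta}\pi}{\sin\pi\beta}.
\end{equation}
The first formula follows from
$1\pm\varphi_r(u)=(1\pm r)(1\pm u)/(1+ru)$. For the second, put $u=2x-1$
and use $B(1+\beta,1-\beta)=\pi\beta/\sin\pi\beta$. We shall also need
\begin{equation}\label{eq:I}
 I_\beta:=\int_0^1(1-t^2)^{-\beta}\dd t
 =\tfrac12B\bigl(\tfrac12,1-\beta\bigr)
 =\frac{\sqrt\pi\,\Gamma(1-\beta)}{2\Gamma(3/2-\beta)}.
\end{equation}

\section{Norm of the Hilbert matrix on
\texorpdfstring{$\B^\alpha$}{B-alpha}}\label{sec:bloch}

In this section and the next, $1<\alpha<2$ and $\beta=\alpha-1$.

\subsection{Majorization on the radius}

The first lemma isolates the positivity argument of
\cite[Section~3]{CLLY}.

\begin{lemma}\label{lem:major}
Let $f,h$ be analytic in $\D$, with $\abs f\leq h$ on $[0,1)$ and
$\int_0^1h<\infty$. Then
\[
 \norm{\HH f}_v\leq\norm{\HH h}_v
 =\int_0^1h(t)\dd t+\sup_{0\leq r<1}v(r)(\HH h)'(r).
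\]
If the two norms are equal and finite, then $f=\lambda h$ for some
$\lambda\in\T$.
\end{lemma}

\begin{proof}
We have $\abs{\HH f(0)}\leq\int_0^1h$ and
$\abs{(\HH f)'(z)}\leq(\HH h)'(\abs z)$, with equality when $f=h$ and
$z\geq0$. This gives the first assertion. Equal finite norms force
$\int_0^1f=\lambda\int_0^1h$ for some $\lambda\in\T$. The continuous
function $h-\operatorname{Re}(\bar\lambda f)\geq0$ then has integral
zero, so $\operatorname{Re}(\bar\lambda f)=h\geq\abs f$ on $[0,1)$. Thus
$f=\lambda h$ on $[0,1)$, and hence on $\D$.
\end{proof}

\subsection{Comparison of \texorpdfstring{$P_\alpha$}{P-alpha} with
\texorpdfstring{$W_\beta$}{W-beta}}

\begin{lemma}\label{lem:g}
The function $g=\widetilde{P_\alpha}-W_\beta$ is bounded on $(-1,1)$ and
has a limit $d$ at $1$. If $\alpha\leq3/2$, then $g\leq0$. If
$\alpha>3/2$, then $d>0$.
\end{lemma}

\begin{proof}
Write $p=(1+t)/2$. Differentiation gives
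\[
 P_\alpha'(t)=(1-t^2)^{-\alpha},\qquad
 W_\beta'(t)=p^{2\beta}(1-t^2)^{-\alpha}.
\]
Since $0\leq1-p^{2\beta}\leq1-p^2\leq1-t$ and $\alpha<2$, the difference
$P_\alpha-W_\beta$ increases on $[0,1)$ to a finite limit $d$. From
$P_\alpha(0)=0$ and $W_\beta(0)=\int_0^1W_\beta'(-t)\dd t$ we get
\[
 d=\int_0^1\frac{1-p^{2\beta}-(1-p)^{2\beta}}{(1-t^2)^\alpha}\dd t.
\]
Compare $p^{2\beta}$ with $p$ and $(1-p)^{2\beta}$ with $1-p$. This
shows that $d\leq0$ if $2\beta\leq1$ and $d>0$ if $2\beta>1$. Finally,
\[
 g=-W_\beta\ \text{ on }(-1,0),\qquad
 g=t(P_\alpha-W_\beta)-(1-t)W_\beta\ \text{ on }[0,1).
\]
As $W_\beta\geq0$, $P_\alpha-W_\beta\leq d$, and $(1-t)W_\beta(t)\to0$
when $t\to1^-$, all the assertions follow.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
We have $D_\alpha(r)=(1-r^2)^\alpha(\HH F_\alpha)'(r)$. Insert
$\widetilde{P_\alpha}=W_\beta+g$ in \eqref{eq:mobius}, multiply by
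$(1-r^2)^\beta$, and evaluate the term containing $W_\beta$ by
\eqref{eq:W}. The result is \eqref{eq:key}.

As $r\to1^-$, the first term of \eqref{eq:key} is
$\pi/\sin\pi\beta+O(1-r)$, and the integral tends to $2d$ by bounded
convergence. Since $\beta<1$,
\begin{equation}\label{eq:expansion}
 D_\alpha(r)=\frac\pi{\sin\pi\beta}+\bigl(2d+o(1)\bigr)(1-r^2)^\beta.
\end{equation}
So $D_\alpha$ extends continuously to $[0,1]$ with
$D_\alpha(1)=\pi/\sin\pi\beta$. If $\alpha\leq3/2$, then $g\leq0$, and
\eqref{eq:key} gives $\sup D_\alpha=D_\alpha(1)$. If $\alpha>3/2$, then
$d>0$, and \eqref{eq:expansion} gives $D_\alpha(r)>D_\alpha(1)$ for
$r<1$ near $1$. The maximum is not at $0$ either, because
$D_\alpha'(0)=2\int_0^1t^2P_\alpha(t)\dd t>0$. This proves (ii).

Now let $\norm f_{\B^\alpha}=1$ and $a=\abs{f(0)}$. On $[0,1)$ we have
$\abs{f'}\leq(1-a)F_\alpha'$, and therefore
$\abs f\leq h_a:=a+(1-a)F_\alpha$. Fubini's theorem gives
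$\int_0^1F_\alpha=C_\alpha<\infty$. By Lemma~\ref{lem:major}, for any
weight $v$,
\begin{equation}\label{eq:chain}
 \norm{\HH f}_v\leq\norm{\HH h_a}_v
 \leq a\norm{\HH1}_v+(1-a)\norm{\HH F_\alpha}_v.
\end{equation}
By \eqref{eq:mobius}, $(1-r^2)(\HH1)'(r)\leq2$, so the same lemma yields
\[
 \norm{\HH1}_{\B^\alpha}\leq3<\pi\leq D_\alpha(1)
 <C_\alpha+\sup D_\alpha=\norm{\HH F_\alpha}_{\B^\alpha}<\infty.
\]
Hence
$\norm{\HH f}_{\B^\alpha}\leq\norm{\HH F_\alpha}_{\B^\alpha}$, which is
\eqref{eq:norm}. Equality forces $a=0$ and then $f=\lambda F_\alpha$, by
Lemma~\ref{lem:major}. Conversely, every $\lambda F_\alpha$ gives
equality.

It remains to evaluate $C_\alpha$. Integrating
\[
 \bigl[(1-t)(1-t^2)^{-\beta}\bigr]'
 =(2\beta-1)(1-t^2)^{-\beta}-2\beta(1-t)(1-t^2)^{-\alpha}
\]
over $(0,1)$, we find
\begin{equation}\label{eq:CI}
 2\beta C_\alpha=1+(2\beta-1)I_\beta.
\end{equation}
By \eqref{eq:I} and $\Gamma(x+1)=x\Gamma(x)$, this is
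\eqref{eq:C-gamma}. In particular $C_{3/2}=1$, which completes (i).
\end{proof}

\section{Norm of the Hilbert matrix from
\texorpdfstring{$\B^\alpha$ to $\B^\alpha_{\log}$}{B-alpha to B-alpha-log}}
\label{sec:log}

By \eqref{eq:chain}, we again have to compare $\HH1$ with
$\HH F_\alpha$. We first reduce the estimate of $D_\alpha$ to the case
$\alpha=1$.

\begin{lemma}\label{lem:convex}
We have $D_\alpha(0)=I_\beta/2$ and
\[
 \frac{D_\alpha(r)}{D_\alpha(0)}\leq\beta(1+r)^2+2(1-\beta)D_1(r),
 \qquad 0\leq r<1.
\]
\end{lemma}

\begin{proof}
Fix $r$, and put $\tau=1-r^2$ and
\[
 m(s)=\frac2{1-s^2}\int_s^1\frac{t\dd t}{(1-rt)^2}.
\]
This is the mean of a nondecreasing function over $[s,1]$ with respect
to $t\dd t$. So $m'\geq0$ and $m(1^-)=(1-r)^{-2}$. By Fubini's theorem,
\[
 2D_\alpha(r)=\tau^\alpha\int_0^1m(s)(1-s^2)^{-\beta}\dd s,
 \qquad 2D_1(r)=\tau\int_0^1m(s)\dd s.
\]
For $r=0$ this gives $2D_\alpha(0)=I_\beta$.

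Chebyshev's inequality says that
$\int mq\dd\mu\leq\int m\dd\mu\int q\dd\mu$ when $\mu$ is a probability
measure on an interval, $m$ is nondecreasing, $q$ is nonincreasing, and
both are bounded. Take $q(s)=(1+s)^{-\beta}$ and
$\mathrm d\mu=(1-\beta)(1-s)^{-\beta}\dd s$, and integrate by parts:
\[
 \frac{D_\alpha(r)}{D_\alpha(0)}\leq\tau^\alpha\int_0^1m\dd\mu
 =\tau\Bigl(\tau^\beta m(0)
 +\int_0^1\tau^\beta(1-s)^{1-\beta}m'(s)\dd s\Bigr).
\]
Now apply $\tau^\beta x^{1-\beta}\leq\beta\tau+(1-\beta)x$ with $x=1$
and $x=1-s$. The right side is at most
$\beta\tau^2m(1^-)+(1-\beta)\tau\int_0^1m(s)\dd s$, which is the stated
bound.
\end{proof}

\begin{lemma}\label{lem:log}
For $0\leq r<1$,
\[
 (1-r^2)(\HH1)'(r)\leq\tfrac12L(r),\qquad
 D_\alpha(r)\leq\max\bigl\{1,\tfrac43(1-\beta)\bigr\}D_\alpha(0)L(r).
\]
\end{lemma}

\begin{proof}
We have
$(1-r^2)(1-rt)^{-2}=1+\sum_{n\geq1}r^n(t^{n+1}-t^{n-1})'$, where the
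prime denotes $\mathrm d/\mathrm dt$. For $h=1$ and for
$h=P_1=\operatorname{arctanh}$, integration by parts produces no
boundary terms and gives
\[
 (1-r^2)(\HH h)'(r)=\int_0^1th(t)\dd t
 +\sum_{n\geq1}r^n\int_0^1t^{n-1}(1-t^2)(th(t))'\dd t.
\]
For $h=1$ this is at most $\frac12+\sum_{n\geq1}r^n/n=L(r)/2$. For
$h=P_1$ the constant term is $1/2$, and
\[
 (1-t^2)(tP_1(t))'=2t-\sum_{k\geq1}\frac{2t^{2k+1}}{4k^2-1}
 \leq2t-\tfrac23t^3\leq\tfrac43.
\]
Use the cubic bound for $n=1,2$ and the constant bound for $n\geq3$.
With $\Lambda(r)=L(r)-(1+r)^2=2\sum_{n\geq3}r^n/n$, we get
\[
 2D_1(r)\leq1+\tfrac53r+\tfrac{16}{15}r^2+\tfrac43\Lambda(r)
 \leq(1+r)^2+\tfrac43\Lambda(r).
\]
Lemma~\ref{lem:convex} now gives
$D_\alpha(r)/D_\alpha(0)\leq(1+r)^2+\frac43(1-\beta)\Lambda(r)$, and the
second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Put $N_\alpha=\norm{\HH F_\alpha}_{\B^\alpha_{\log}}
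=C_\alpha+\sup(D_\alpha/L)$. Lemmas~\ref{lem:major} and~\ref{lem:log},
together with the values at $r=0$, show that
$\norm{\HH1}_{\B^\alpha_{\log}}=3/2$ and that
\[
 N_\alpha=C_\alpha+I_\beta/2\qquad\text{for }5/4\leq\alpha<2.
\]
The last expression increases strictly with $\alpha$, since both
integrands do. By \eqref{eq:CI} it equals $3/2$ at $\alpha=4/3$.

For $\alpha<5/4$, we use
$2D_\alpha(0)\leq\int_0^1(1-t)^{-\beta}\dd t=1/(1-\beta)$ in
Lemma~\ref{lem:log} and obtain $N_\alpha\leq C_{5/4}+2/3$. Here
$I_{1/4}+C_{5/4}=2$ by \eqref{eq:CI}, while
\[
 I_{1/4}-C_{5/4}=\int_0^1\frac{t(1-t^2)^{-1/4}}{1+t}\dd t
 >\frac12\int_0^1t(1-t^2)^{-1/4}\dd t=\frac13.
\]
So $C_{5/4}<5/6$ and $N_\alpha<3/2$.

Thus $N_\alpha-3/2$ has the sign of $\alpha-4/3$ throughout $(1,2)$. By
\eqref{eq:chain} the operator norm is $\max\{3/2,N_\alpha\}$, and
\eqref{eq:I} gives the stated value. By \eqref{eq:chain} and
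Lemma~\ref{lem:major}, a unit vector attaining it equals $\lambda h_a$,
with $a=1$ if $\alpha<4/3$ and $a=0$ if $\alpha>4/3$. These functions do
attain the norm. At $\alpha=4/3$ every $h_a$ is a unit vector that
attains it, because $\HH h_a(0)+(\HH h_a)'(0)=3/2$.
\end{proof}

\section{Norm of the Hilbert matrix from
\texorpdfstring{$H^\infty_\alpha$ to $\B^{\alpha+1}$}{H-alpha to B-alpha+1}}
\label{sec:KB}

Here $0<\alpha<1$, and we compare $k_\alpha$ with $W_\alpha$ through
their quotient.

\begin{proof}[Proof of Theorem~\ref{thm:KB}]
Every unit vector $f$ of $H^\infty_\alpha$ satisfies
$\abs f\leq k_\alpha$ on $[0,1)$. By Lemma~\ref{lem:major}, the operator
norm is
\[
 \norm{\HH k_\alpha}_{\B^{\alpha+1}}=I_\alpha+\sup_{0\leq r<1}V(r),
 \qquad V(r)=(1-r^2)^{\alpha+1}(\HH k_\alpha)'(r).
\]
Write $\widetilde{k_\alpha}=2\alpha\,\theta W_\alpha$. Then $\theta=0$
on $(-1,0)$, and on $[0,1)$ we have
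\[
 0\leq\theta(t)=t\Bigl(\frac2{1+t}\Bigr)^{2\alpha}
 \leq\frac{4t}{(1+t)^2}\leq1,\qquad \theta(1^-)=1.
\]
By \eqref{eq:mobius} and \eqref{eq:W},
\[
 V(r)=2\alpha(1+r)^{2\alpha}
 \int_{-1}^1\theta(\varphi_r(u))W_\alpha(u)\dd u
 \leq\frac{2\pi\alpha}{\sin\pi\alpha}.
\]
By dominated convergence, $V(r)$ tends to this bound as $r\to1^-$.
Formula \eqref{eq:I} finishes the proof.
\end{proof}

\end{document}
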